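\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ap}{\mathfrak{a}_{+}^{d}}
\newcommand{\La}{\mathsf{\Lambda}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\Aura}{Aura}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Sharp bounds for the uniform spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi and Mart\'inez Ramos proved that the uniform spectrum of a H\"older cocycle over a hyperbolic homeomorphism lies in an \emph{aura} of the Lyapunov spectrum. Equivalently, in each Schur-convex direction, the uniform spectrum protrudes by at most a multiple of the width of the Lyapunov spectrum. We replace this linear bound by an explicit bounded polygonal function, which is the least concave bound in high dimension. We also find the optimal parameter of the aura in every dimension; for narrow spectra it stays bounded, however non-conformal the cocycle is. For the top exponent we determine the exact dimension-free bound at every width. No bunching, spectral gap or irreducibility is assumed.
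\end{abstract}

\maketitle

\section{Introduction}

For a continuous function over a compact dynamical system, invariant measures determine both the largest and the smallest growth rate of Birkhoff sums. For products of matrices only the first half of this statement survives. Cancellations can make a product grow more slowly than every invariant measure predicts. This paper determines how large the discrepancy can be when the base is hyperbolic and the cocycle is H\"older.

Let $\Phi$ be an automorphism of a $d$-dimensional vector bundle, covering a homeomorphism $T$ of a compact metric space. Its \emph{Lyapunov spectrum} $\cL(\Phi)$ consists of the Lyapunov vectors of the ergodic measures. Its \emph{uniform spectrum} $\cU(\Phi)\supseteq\cL(\Phi)$, introduced by Bochi and Mart\'inez Ramos \cite{BM}, records the growth rates of singular values along arbitrary long orbit segments. Both lie in the chamber $\ap=\{\xi\in\R^d:\xi_1\ge\dots\ge\xi_d\}$. A functional $f=\langle b,\cdot\rangle$ with $b\in\ap$ is called \emph{Schur-convex}. It has the same maximum on the two spectra, so the quantities to compare are the \emph{width} and the \emph{overhang}
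\begin{equation}
w_f:=\max_{\cL(\Phi)}f-\inf_{\cL(\Phi)}f,\qquad h_f:=\inf_{\cL(\Phi)}f-\min_{\cU(\Phi)}f .
\end{equation}

Suppose that $T$ is transitive and hyperbolic with constant of expansion $\tau$, and that $\Phi$ is $\theta$-H\"older. Fix numbers
\begin{equation}\label{e.constants}
\beta:=\tau\theta,\qquad \Delta\ge\max\Big\{\beta,\ \max_{\cL(\Phi)}(\xi_1-\xi_d)\Big\},\qquad \gamma_0:=\Delta/\beta .
\end{equation}
The main theorem of \cite{BM} is the inclusion $\cU(\Phi)\subseteq\Aura_{\gamma_0}(\cL(\Phi))$, which means that
\begin{equation}\label{e.BM}
h_f\le(\gamma_0-1)\,w_f\qquad\text{for every Schur-convex }f.
\end{equation}
We improve it in three ways.

First, Theorem~\ref{t.polygon} gives $h_f\le\Pi_f(w_f)$ for an explicit concave, piecewise affine function $\Pi_f$ that is eventually constant. Inequality \eqref{e.BM} is the first edge of its graph. In particular, whatever the width,
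\begin{equation}\label{e.additive}
h_f\le\frac{\Delta-\beta}{2}\sum_{i=1}^d|b_i-\bar b|,\qquad \bar b:=\frac1d\sum_{i=1}^d b_i .
\end{equation}

Second, let $W$ bound the widths of the functionals $\xi_1+\dots+\xi_k$ with $k<d$. Theorem~\ref{t.aura} states that
\begin{equation}\label{e.gamma1}
\cU(\Phi)\subseteq\Aura_{\gamma_1}(\cL(\Phi)),\qquad 
\frac1{\gamma_1}:=1-\min\{2W,\beta\}\Big(\frac1\beta-\frac1\Delta\Big).
\end{equation}
We always have $\gamma_1\le\gamma_0$. If $W<\beta/2$, then $\gamma_1\le\beta/(\beta-2W)$, a bound that does not involve $\Delta$. Thus the overhang of a narrow spectrum is quadratic in its size.

Third, Theorem~\ref{t.norm} gives the exact dimension-free bound for $f(\xi)=\xi_1$ over the whole range of widths. For instance, if $\beta=1$ and $\Delta=100$, then \eqref{e.BM} allows overhangs $9.9$ and $990$ at widths $0.1$ and $10$. The true extremal values are $0.0246\ldots$ and $90$.

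Theorem~\ref{t.optimal} provides matching examples. The parameter $\gamma_1$ is optimal for all $d\ge2$, $\Delta$ and $W$. The function $\Pi_f$ is the least nondecreasing concave bound as soon as $b$ has enough zero entries. For general $f$ we do not determine the best bound among all functions of the width; see Section~\ref{s.questions}.

Most earlier work in this area concerns dominated splittings. They are deduced from a gap in the periodic data by Velozo Ruiz \cite{Velozo}, Kassel and Potrie \cite{KP}, Park \cite{Park} and Backes \cite{Backes}, for various locally constant or bunched cocycles. Without bunching, DeWitt and Gogolev \cite{DG} obtained them from narrow periodic data, and \eqref{e.BM} refines their result. Some regularity is necessary, by the continuous examples of \cite{Mono}.

We borrow from \cite{DG,BM} the idea of closing an orbit segment longer than the one under study. What changes is that the errors made in closing are now allowed to affect the singular values exponentially, and we estimate this effect sharply. To do so we absorb the errors into Lyapunov norms, as Kalinin \cite{Kalinin} does along typical orbits. Our examples develop the mechanism of the counterexample in \cite{Velozo}, where a cancellation is spoiled by an amount equal to a power of the distance to an exceptional orbit.

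\medskip
\noindent\textsc{Organization of the paper.} Section~\ref{s.setting} collects the facts we quote. The bounds are stated and proved in Section~\ref{s.bounds}, and their optimality in Section~\ref{s.optimal}. Section~\ref{s.questions} lists what remains open. A symbolic construction used in the examples is carried out in Appendix~\ref{s.appendix}.

\section{The two spectra over a hyperbolic base}\label{s.setting}

\subsection{Notation}
For an isomorphism $A$ of Euclidean spaces with singular values $\sigma_1\ge\dots\ge\sigma_d$, let $\kappa(A):=(\log\sigma_1,\dots,\log\sigma_d)$. The set $\cU(\Phi)$ consists of the limits of $\frac1{n_j}\kappa(\Phi^{n_j}_{x_j})$ with $n_j\to\infty$. Put $\omega_k(\xi):=\xi_1+\dots+\xi_k$, so that $\omega_k(\kappa(A))=\log\norm{\La^kA}$. We write $\xi\trianglelefteq\xi'$ if $\omega_k(\xi)\le\omega_k(\xi')$ for all $k$, with equality for $k=d$. A Schur-convex functional can be written as
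\begin{equation}\label{e.parts}
f=\sum_{k<d}(b_k-b_{k+1})\,\omega_k+b_d\,\omega_d .
\end{equation}
Hence it is monotone for $\trianglelefteq$, and $f\circ\kappa$ is subadditive. For a bounded $S\subseteq\ap$, the compact convex set $\Maj(S)$ consists of the $\xi\in\ap$ with $f(\xi)\le\sup_Sf$ for all such $f$. Its subset $\Aura_\gamma(S)$ is defined by the further conditions $f(\xi)\ge(1-\gamma)\sup_Sf+\gamma\inf_Sf$. Finally, $z^{\pm}:=\max\{\pm z,0\}$.

\emph{Standing hypotheses.} The map $T\colon X\to X$ is a transitive hyperbolic homeomorphism in the sense of \cite[Definition~4.1]{BM}. Thus $T$ is bi-Lipschitz and has local product structure, and $T$ and $T^{-1}$ contract local stable and unstable sets, respectively, by $e^{-\tau}$. The bundle and the map $\Phi$ are $\theta$-H\"older as in \cite[Section~4]{BM}, and $\beta,\Delta,\gamma_0$ satisfy \eqref{e.constants}.

\subsection{Known facts}
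\begin{enumerate}
\item[(F1)] For Schur-convex $f$, the numbers $\frac1n\max_xf(\kappa(\Phi^n_x))$ converge to $\max_{\cL(\Phi)}f=\max_{\cU(\Phi)}f$. See \cite[Theorem~A.3]{Morris} and \cite[Proposition~3.14]{BM}.
\item[(F2)] For each $\epsilon>0$ there is a continuous Riemannian metric for which every $\kappa(\Phi_x)$ is within $\epsilon$ of $\Maj(\cL(\Phi))$. See \cite[Proposition~4.1]{ICM} and \cite[Corollary~3.15, Proposition~3.16]{BM}.
\item[(F3)] If $T$ is mixing, there is $C$ such that, for all large $n$ and all $x$, some $p=T^np$ satisfies $d(T^tx,T^tp)\le Ce^{-\tau\min\{t,n-t\}}$ for $0\le t\le n$. See \cite[Lemma~4.2]{BM}.
\item[(F4)] Nearby fibers are identified by isomorphisms $I_{y\leftarrow x}$, uniformly bounded together with their inverses, such that $\norm{I_{Ty\leftarrow Tx}\Phi_x-\Phi_yI_{y\leftarrow x}}\le Cd(x,y)^\theta$. See \cite[Section~2.2]{KS} and \cite[Lemmas~4.8, 4.9]{BM}.
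\item[(F5)] For a H\"older matrix cocycle over a mixing subshift of finite type, the Lyapunov vectors of periodic orbits are dense in the Lyapunov spectrum \cite[Theorem~1.4]{Kalinin}.
\end{enumerate}
Restricting a suitable iterate to a mixing component multiplies $\tau$ and both spectra by the same integer \cite[Section~4.2]{BM}. Our bounds are homogeneous, so in proving them we assume that $T$ is mixing.

\section{Bounds for the overhang}\label{s.bounds}

\subsection{Statement of the theorems}
Given $f=\langle b,\cdot\rangle$, let $B\ge B'$ be the two numbers $\sum b_i^+$ and $\sum b_i^-$, in decreasing order. Put $\mathsf w_1=\mathsf h_1=0$ and, for $N\ge2$,
\begin{equation}
\begin{gathered}
e_N:=\frac{(N-1)\Delta-\lfloor N^2/4\rfloor\beta}{N},\\
\mathsf w_N:=\frac\beta2\big((N-1)B+B'\big),\qquad
\mathsf h_N:=Be_N+B'\,\frac{\Delta-\beta}N .
\end{gathered}
\end{equation}
Only finitely many $\mathsf h_N$ are positive. The least nondecreasing concave function on $[0,\infty)$ that lies above all the points $(\mathsf w_N,\mathsf h_N)$ is
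\begin{equation}\label{e.Pi}
\Pi_f(w):=\inf_{m\ge0}\Big[2mw+\max_{N\ge1}\,(\mathsf h_N-2m\mathsf w_N)\Big].
\end{equation}

\begin{theorem}\label{t.polygon}
Every Schur-convex linear functional $f$ satisfies $h_f\le\Pi_f(w_f)$. The same is true if $B$ and $B'$ are computed from $b-(c,\dots,c)$, for any $c\in\R$.
\end{theorem}

Since $\lfloor N^2/4\rfloor\ge N-1$, we have $\mathsf h_N\le\frac2N(\gamma_0-1)\mathsf w_N$, with equality for $N=2$. So Theorem~\ref{t.polygon} implies \eqref{e.BM}, and it is strictly stronger when $\gamma_0>1$ and $w_f>\mathsf w_2$. If $B=B'$, the same inequality gives $\mathsf h_N\le\mathsf h_2$. Taking $c=\bar b$ we obtain \eqref{e.additive}.

\begin{theorem}\label{t.aura}
If $w_{\omega_k}\le W$ for $1\le k<d$, then $\cU(\Phi)\subseteq\Aura_{\gamma_1}(\cL(\Phi))$, where $\gamma_1$ is given by \eqref{e.gamma1}.
\end{theorem}

To state the result on the top exponent, put
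\begin{equation}
v_j:=(\Delta-\lceil j/2\rceil\beta)^+\qquad(j\ge0).
\end{equation}
We will often use that $\sum_{j<N}\lceil j/2\rceil=\lfloor N^2/4\rfloor$. Given $w\ge0$, write $2w/\beta=q+r$ with $q\in\Z$ and $0\le r<1$. Let $H$ be the continuous function on $[0,\infty)$ with $H(0)=0$ whose slope on $(j-1,j)$ is $v_j$ for $j\le q$, is $rv_{q+1}$ for $j=q+1$, and is $0$ afterwards. Define
\begin{equation}\label{e.Psi}
\Psi_d(w):=\max\Big\{\frac{H(s)}{1+s}\ :\ 0\le s\le d-1,\quad \Delta s-H(s)\le w(1+s)\Big\}.
\end{equation}

\begin{theorem}\label{t.norm}
For $f=\omega_1$ we have $h_f\le\Psi_d(w_f)$.
\end{theorem}

For $d\ge2$, the function $\Psi_d$ is eventually equal to its maximum $\max_{2\le N\le d}e_N$. The value $\Psi_d(w)$ does not depend on $d$ once $d\ge q+2$.

\subsection{Singular values of perturbed products}
In this subsection $n$ is large, $m\ge0$, and $A_0,\dots,A_{n-1}$ are $d\times d$ matrices with singular values in $[1,e^\Delta]$. The matrices $E_0,\dots,E_{n-1}$ satisfy
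\begin{equation}\label{e.E}
\norm{E_t}\le n^{-2}e^{-\beta(mn+\min\{t,n-t\})}.
\end{equation}
We put $P_{s,t}:=A_{t-1}\cdots A_s$ and compare
\[
P:=P_{0,n}\qquad\text{with}\qquad Q:=A_{n-1}(I+E_{n-1})\cdots A_0(I+E_0).
\]
Implicit constants depend only on $d$ and $\Delta$. For $\ell\in[0,1]$ define
\begin{equation}
u_j(\ell):=\min\{\ell,(1-j\ell)^+\},\qquad G(\ell,m):=\sum_{j\ge1}\big(v_ju_j(\ell)-\beta m\big)^+ .
\end{equation}
The next lemma is our main estimate. Its telescoping determinants are modeled on those of the Kalman filter.

\begin{lemma}\label{l.main}
If $\sigma_k(P)=e^{\Delta\ell n}$, then
\[
\log\norm{\La^kQ}\le\log\norm{\La^kP}+nk\,G(\ell,m)+O(\log n).
\]
\end{lemma}

\begin{proof}
Put $R(0):=0$ and $R(t):=\beta(mn+\min\{t,n-t\})$ for $1\le t\le n$. Define a nondecreasing sequence by $\Gamma(0):=0$ and
\begin{equation}\label{e.Gamma}
\Gamma(t):=\max_{0\le s<t}\big[\Gamma(s)-R(s)+\Delta\min\{t-s,\ell n\}\big].
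\end{equation}
Consider the positive definite matrices
\begin{gather*}
\Sigma_t:=\sum_{s=0}^te^{2\Gamma(s)-2R(s)}P_{s,t}P_{s,t}^*,\qquad Z_t:=e^{-2\Delta\ell n}P_{0,t}P_{0,t}^*,\\
M_t:=n(n+1)\Sigma_t^{-1}+e^{-2\Gamma(t)}I .
\end{gather*}
We use the quadratic form $M_t$ as the metric at time $t$. In this proof, inequalities between matrices refer to quadratic forms.

\emph{The perturbations.} The term $s=t$ of $\Sigma_t$ shows that
\[
I\le e^{2\Gamma(t)}M_t\le(n+1)^2e^{2R(t)}I.
\]
By \eqref{e.E}, the norm of $I+E_t$ in the metric $M_t$ is at most $1+2/n$.

\emph{The unperturbed factors.} We have $P_{s,t}P_{s,t}^*\le e^{2\Delta(t-s)}I$. Since $P_{0,s}P_{0,s}^*\ge I$, we also have $P_{s,t}P_{s,t}^*\le e^{2\Delta\ell n}Z_t$. So \eqref{e.Gamma} gives $\Sigma_t\le(n+1)e^{2\Gamma(t)}(I+Z_t)$, whence
\begin{equation}\label{e.Y}
Y_t:=e^{-2\Gamma(t)}M_t^{-1}\le\big(I+n(I+Z_t)^{-1}\big)^{-1}\le n^{-1}I+(I+Z_t)^{-1}Z_t .
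\end{equation}
Let $D_t:=A_t^*A_t-I\ge0$. From $\Sigma_{t+1}\ge A_t\Sigma_tA_t^*$ and $\Gamma(t+1)\ge\Gamma(t)$ we get
\[
A_t^*M_{t+1}A_t\le M_t+e^{-2\Gamma(t)}D_t .
\]
Regard $A_t$ as a map from the metric $M_t$ to the metric $M_{t+1}$. Its squared singular values are then bounded, in order, by the eigenvalues of $I+Y_tD_t$, all of which are at least $1$. By \eqref{e.Y}, the squared norm of $\La^kA_t$ in these metrics is at most
\begin{align*}
\det\big(I+D_t^{1/2}Y_tD_t^{1/2}\big)&\le(1+e^{2\Delta}/n)^d\det\big(I+(I+Z_t)^{-1}Z_tD_t\big)\\
&=(1+e^{2\Delta}/n)^d\,\frac{\det(I+Z_{t+1})}{\det(I+Z_t)} .
\end{align*}
Here we used $\det(I+Z_tA_t^*A_t)=\det(I+A_tZ_tA_t^*)$.

Multiply these estimates over $t$. We have $M_0=(n^2+n+1)I$, $M_n\ge e^{-2\Gamma(n)}I$, and
\[
\det(I+Z_n)=\prod_{i=1}^d\Big(1+\frac{\sigma_i(P)^2}{\sigma_k(P)^2}\Big)\le2^de^{-2k\Delta\ell n}\norm{\La^kP}^2 .
\]
Therefore
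\begin{equation}\label{e.almost}
\log\norm{\La^kQ}\le\log\norm{\La^kP}+k\big(\Gamma(n)-\Delta\ell n\big)+O(\log n).
\end{equation}

\emph{The size of $\Gamma(n)$.} By \eqref{e.Gamma} there are times $0=s_0<\dots<s_{c+1}=n$ with
\[
\Gamma(n)=\Delta\sum_{i=0}^c\min\{s_{i+1}-s_i,\ell n\}-\beta\sum_{i=1}^c\min\{s_i,n-s_i\}-c\beta mn .
\]
Expand the second sum in terms of the lengths of the intervals $[s_i,s_{i+1})$. The interval containing $n/2$ has coefficient $0$. On each side of it, the coefficients are $1,2,3,\dots$ as we move outwards. Number the intervals $j=0,\dots,c$ by increasing coefficient, so that the $j$th coefficient is at least $\lceil j/2\rceil$. Let $nz_j$ be the minimum of $\ell n$ and the length of the $j$th interval. Then $\Gamma(n)/n\le\sum_{j=0}^cv_jz_j-c\beta m$, and
\[
z_0+\dots+z_j\le\min\{(j+1)\ell,1\}=u_0(\ell)+\dots+u_j(\ell).
\]
The $v_j$ are nonnegative and nonincreasing, so summation by parts gives $\sum v_jz_j\le\sum v_ju_j(\ell)$. As $v_0u_0(\ell)=\Delta\ell$, we obtain $\Gamma(n)-\Delta\ell n\le nG(\ell,m)$. Now apply \eqref{e.almost}.
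\end{proof}

A second estimate is better when there is little cancellation in $P$. For $L\ge0$ put
\begin{equation}
G'(L,m):=\max_{c\in\Z_{\ge0}}\big[(1-\beta/\Delta)\min\{L,c\Delta/2\}-c\beta m\big].
\end{equation}

\begin{lemma}\label{l.second}
If $\prod_t\norm{\La^kA_t}=e^{nL}\norm{\La^kP}$, then
\[
\log\norm{\La^kQ}\le\log\norm{\La^kP}+nG'(L,m)+O(1).
\]
\end{lemma}

\begin{proof}
Write $\La^k(I+E)=\sum_{j=0}^kE^{[j]}$, where $E^{[j]}$ is homogeneous of degree $j$ in $E$. This decomposition commutes with conjugation, and $\norm{E^{[j]}}\le\binom kj\norm E^j\le(d\norm E)^j$. It expands $\La^kQ$ into terms $Q_{\mathbf j}$ indexed by $\mathbf j=(j_0,\dots,j_{n-1})$. Put
\[
c:=\sum_tj_t,\qquad z:=\frac1n\sum_tj_t\min\{t,n-t\}\le\frac c2,\qquad \pi_{\mathbf j}:=\prod_t(d\norm{E_t})^{j_t}.
\]
Submultiplicativity gives $\norm{Q_{\mathbf j}}\le e^{nL}\pi_{\mathbf j}\norm{\La^kP}$. On the other hand, with factors ordered by decreasing $t$,
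\[
Q_{\mathbf j}=\prod_{t>n/2}\big(P_{t,n}E_tP_{t,n}^{-1}\big)^{[j_t]}\cdot\La^kP\cdot\prod_{t\le n/2}\big(P_{0,t}^{-1}E_tP_{0,t}\big)^{[j_t]},
\]
so $\norm{Q_{\mathbf j}}\le e^{n\Delta z}\pi_{\mathbf j}\norm{\La^kP}$. Now $\pi_{\mathbf j}\le(dn^{-2})^ce^{-n\beta(z+cm)}$ and
\[
\min\{L,\Delta z\}-\beta z\le(1-\beta/\Delta)\min\{L,c\Delta/2\}.
\]
Hence $\norm{Q_{\mathbf j}}\le(dn^{-2})^ce^{nG'(L,m)}\norm{\La^kP}$. The sum of $(dn^{-2})^c$ over all $\mathbf j$ is at most $(1-dn^{-2})^{-n}$, which is bounded.
\end{proof}

\subsection{Comparison with periodic orbits}

\begin{prop}\label{p.closing}
Let $\xi\in\cU(\Phi)$. There is $\bar\xi\in\Maj(\cL(\Phi))$ with $\xi\trianglelefteq\bar\xi$ such that the following holds, where
\[
\ell_k:=1-(\bar\xi_1-\xi_k)/\Delta\in[0,1],\qquad L_k:=\omega_k(\bar\xi-\xi).
\]
For every $m\ge0$ there is $\eta\in\R^d$ with $\omega_d(\eta)=0$ such that
\begin{equation}\label{e.closing}
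\inf_{\cL(\Phi)}f-f(\xi)\le f(\eta)+2mw_f
\end{equation}
for all Schur-convex linear $f$, and, for $0<k<d$,
\begin{equation}\label{e.three}
\omega_k(\eta)\le\min\big\{kG(\ell_k,m),\ (d-k)G(1-\ell_{k+1},m),\ G'(L_k,m)\big\}.
\end{equation}
\end{prop}

\begin{proof}
All limits are taken along subsequences. Write $\xi=\lim\frac1n\kappa(\Phi^n_x)$ with $x=x(n)$. Fix $\epsilon>0$, use the metric of (F2), and put $\Delta_\epsilon:=\Delta+2\epsilon$. Let
\[
\bar\xi^\epsilon:=\lim\frac1n\sum_{t<n}\kappa(\Phi_{T^tx}).
\]
This vector majorizes $\xi$ and is within $\epsilon$ of the convex set $\Maj(\cL(\Phi))$.

Given $m$, let $m_n:=\lceil mn+\sqrt n\rceil$. Apply (F3) to the orbit segment of length $n+2m_n$ that starts at $T^{-m_n}x$. We obtain a point $p$ of period $n+2m_n$ with
\[
d(T^tx,T^tp)\le Ce^{-\tau(m_n+\min\{t,n-t\})}\qquad(0\le t\le n).
\]
Put $\eta^\epsilon:=\lim\frac1n\kappa(\Phi^n_p)-\xi$. By subadditivity and (F1),
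\[
(n+2m_n)\inf_{\cL(\Phi)}f\le f\big(\kappa(\Phi_p^{n+2m_n})\big)\le f\big(\kappa(\Phi^n_p)\big)+2m_n\max_{\cL(\Phi)}f+o(n).
\]
Dividing by $n$ gives \eqref{e.closing} for $\eta^\epsilon$.

Identify the fibers over $T^tx$ isometrically with $\R^d$, and the fibers over $T^tp$ with these by (F4). Then $\Phi_{T^tp}=\Phi_{T^tx}(I+E_t)$. Thanks to the term $\sqrt n$, both $E_t$ and $(I+E_t^*)^{-1}-I$ satisfy \eqref{e.E} for large $n$. In particular $\omega_d(\eta^\epsilon)=0$. The matrices $A_t:=e^{\Delta_\epsilon}\Phi_{T^tx}/\norm{\Phi_{T^tx}}$ have singular values in $[1,e^{\Delta_\epsilon}]$. The corresponding products satisfy
\[
\tfrac1n\big(\kappa(Q)-\kappa(P)\big)\to\eta^\epsilon,\qquad \tfrac1n\log\sigma_k(P)\to\Delta_\epsilon-\bar\xi^\epsilon_1+\xi_k .
\]
Lemmas~\ref{l.main} and \ref{l.second} give the first and third bounds in \eqref{e.three}, with $\Delta_\epsilon,\bar\xi^\epsilon,\eta^\epsilon$ in place of $\Delta,\bar\xi,\eta$. For the second, apply Lemma~\ref{l.main} with index $d-k$ to the matrices $e^{\Delta_\epsilon}(A_t^*)^{-1}$, and use $\norm{\La^kQ}=|\det Q|\,\norm{\La^{d-k}(Q^*)^{-1}}$.

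The functions $G$ and $G'$ are continuous in their arguments and in $\Delta$. Let $\epsilon\to0$, choosing first a limit $\bar\xi$ of $\bar\xi^\epsilon$ and then, for each $m$, a limit $\eta$ of $\eta^\epsilon$.
\end{proof}

\subsection{Proofs of the theorems}
When $\xi$ minimizes $f$ on $\cU(\Phi)$, the left side of \eqref{e.closing} is $h_f$, and
\begin{equation}\label{e.depth}
f(\bar\xi-\xi)\le w_f+h_f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.polygon}]
Let $\xi$ minimize $f$, fix $m\ge0$, and abbreviate $G(\ell,m)$ to $G(\ell)$. By \eqref{e.Pi} and \eqref{e.closing}, it suffices to show that $f(\eta)\le\max_N(\mathsf h_N-2m\mathsf w_N)$. Since $\omega_d(\eta)=0$, subtracting a constant from $b$ does not change $f(\eta)$. So we may take $c=0$.

Let $p$ be the number of positive entries of $b$. Summing by parts,
\[
f(\eta)=\sum_{0<k<d,\ k\le p}(b_k^+-b^+_{k+1})\,\omega_k(\eta)+\sum_{0<k<d,\ k\ge p}(b^-_{k+1}-b^-_k)\,\omega_k(\eta).
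\]
Use the first bound of \eqref{e.three} in the first sum and the second bound in the second. Since $\ell_k$ is nonincreasing in $k$, we get
\[
f(\eta)\le G(\ell)\sum b_i^++G(\ell')\sum b_i^-
\]
for some $\ell,\ell'\in[0,1]$ with $\ell+\ell'\ge1$. (For an empty sum, take the value $1$.)

If $0\le z\le1/2$, then $G(1-z)=(v_1z-\beta m)^+$, which is the first term of $G(z)$. So $G$ is nonincreasing on $[1/2,1]$, and $G(1-z)\le G(z)$. Taking $z=\min\{\ell,\ell',1/2\}$, we find
\[
f(\eta)\le B\,G(z)+B'\,G(1-z).
\]
The right side vanishes at $z=0$. It is convex on each interval $[\frac1{N+1},\frac1N]$ with $N\ge2$, because the $u_j$ are affine there. So we may assume that $z=1/N$ with $N\ge2$. Let $N'-1\le N-1$ be the number of positive terms of $G(1/N)$. If $N'=1$, the right side is zero. Otherwise it equals
\[
B\sum_{j=1}^{N'-1}\Big(\frac{v_j}N-\beta m\Big)+B'\Big(\frac{v_1}N-\beta m\Big)\le\mathsf h_{N'}-2m\mathsf w_{N'} .\qedhere
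\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.aura}]
If $W\ge\beta/2$, then $\gamma_1=\gamma_0$ and Theorem~\ref{t.polygon} applies. Assume $W<\beta/2$ and put $\mu:=1/\beta-1/\Delta$. Note that $G'(L,m)=0$ whenever $m\ge\mu L$.

First take $f=\omega_k$ with $k<d$, a minimizer $\xi$, and $m=\mu(w_f+h_f)$. By \eqref{e.depth}, $m\ge\mu L_k$. Proposition~\ref{p.closing} then gives $h_f\le2\mu(w_f+h_f)w_f$, and therefore
\[
w_f+h_f\le W/(1-2\mu W)=\gamma_1W .
\]
It follows that $L_k\le\gamma_1W$ for every $\xi\in\cU(\Phi)$ and every $k<d$.

Now let $f$ be arbitrary, let $\xi$ minimize it, and take $m=\mu\gamma_1W$. By \eqref{e.parts} and \eqref{e.three}, $f(\eta)\le0$. Thus $h_f\le2\mu\gamma_1Ww_f=(\gamma_1-1)w_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.norm}]
Let $\xi$ minimize $f=\omega_1$, and put $w=w_f$ and $\ell=\ell_1$. We have
\[
\xi_1\ge\omega_d(\xi)/d=\omega_d(\bar\xi)/d\ge\bar\xi_1-(1-1/d)\Delta.
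\]
So $\ell\ge1/d$, and $s:=1/\ell-1$ lies in $[0,d-1]$. Moreover $u_j(\ell)=\ell\min\{1,(s+1-j)^+\}$.

Choose $m$ with $\beta m=v_{q+1}u_{q+1}(\ell)$. The sequence $v_ju_j(\ell)$ is nonincreasing, so Proposition~\ref{p.closing} gives
\[
h_f\le(q+r)\beta m+\sum_{j=1}^q\big(v_ju_j(\ell)-\beta m\big)=\frac{H(s)}{1+s}.
\]
By \eqref{e.depth}, $\Delta s/(1+s)=\bar\xi_1-\xi_1\le w+H(s)/(1+s)$. Hence $s$ satisfies the constraint in \eqref{e.Psi}.
\end{proof}

The same method improves \eqref{e.BM} at intermediate widths. Suppose that $b$ is not constant. Let $\mathcal S_f\subset[0,\infty)$ be the discrete set of combinations of the numbers $a_k:=b_k-b_{k+1}$, $k<d$, with nonnegative integer coefficients.

\begin{prop}\label{p.arcs}
Write $2w_f/\beta=(1-r)s_-+rs_+$, where $s_-<s_+$ are consecutive elements of $\mathcal S_f$ and $0\le r<1$. Then
\[
w_f+h_f\le\frac\Delta2\Big(s_-+\frac{r\,(s_+-s_-)}{r+\gamma_0(1-r)}\Big).
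\]
\end{prop}

\begin{proof}
Let $\xi$ minimize $f$, and put $\nu:=2w_f/\beta$ and $x_k:=2L_k/\Delta$. For $y\in[0,1]$ and $m=y(\gamma_0-1)/2$,
\[
G'(L_k,m)=\frac{\Delta-\beta}2\max_{c}\big[\min\{x_k,c\}-cy\big]=\frac{\Delta-\beta}2\int_y^1\lceil x_k-z\rceil\,dz .
\]
The function $\varphi(z):=\sum a_k\lceil x_k-z\rceil$ is nonincreasing on $(0,1)$ and takes values in $\mathcal S_f$. By \eqref{e.depth}, its integral $\sum a_kx_k$ is at most $2(w_f+h_f)/\Delta$. Choosing $y$ where $\varphi$ crosses the level $\nu$ (possibly $0$ or $1$), we get
\[
h_f\le\frac{\Delta-\beta}2\Big(\nu y+\int_y^1\varphi\Big)=\frac{\Delta-\beta}2\int_0^1\min\{\varphi,\nu\}.
\]
As $\varphi$ avoids $(s_-,s_+)$, we have $\min\{\varphi,\nu\}\le(1-r)s_-+r\varphi$. Integrate and solve for $w_f+h_f$.
\end{proof}

If $\gamma_0>1$ and $r>0$, this bound is smaller than $\gamma_0w_f$. So, for $\gamma_0>1$, equality in \eqref{e.BM} requires $w_f$ to lie in the finite set $\frac\beta2\mathcal S_f\cap[0,\mathsf w_2]$.

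\section{Optimality of the bounds}\label{s.optimal}

\subsection{Statement}
Fix $\tau,\theta>0$, $\Delta>\beta=\tau\theta$ and $d\ge2$. Shift spaces carry the metric $e^{-\tau\min\{|t|:x_t\ne y_t\}}$. With it, a subshift of finite type is a hyperbolic homeomorphism with constant of expansion $\tau$.

Call a pair $(w,h)$ \emph{realizable} for $f$ if, for every $\epsilon>0$, some $\theta$-H\"older $\mathrm{GL}(d,\R)$-cocycle over a mixing subshift of finite type satisfies
\[
\max_{\cL(\Phi)}(\xi_1-\xi_d)\le\Delta+\epsilon,\qquad w_f\le w+\epsilon,\qquad h_f\ge h-\epsilon .
\]

\begin{theorem}\label{t.optimal}
\leavevmode
\begin{enumerate}
\item Suppose that $b$ has at most $k$ positive and at most $k$ negative entries, that $N\ge2$, and that $d\ge kN$. If $N=2$ or $B\ne B'$, then $(\mathsf w_N,\mathsf h_N)$ is realizable for $f$.
\item Write $2w/\beta=q+r$ as before. The pair $(w,\Psi_d(w))$ is realizable for $\omega_1$ if $d\ge2q+2$, or $d\le\max\{3,q+1\}$, or $r=0$.
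\item For every $W>0$ and $1\le\gamma<\gamma_1$, there is a cocycle satisfying the hypotheses of Theorem~\ref{t.aura} with $\cU(\Phi)\not\subseteq\Aura_\gamma(\cL(\Phi))$.
\end{enumerate}
\end{theorem}

Inserting zeros into $b$ does not change $\Pi_f$. When $B=B'$, the only vertex of $\Pi_f$ besides the origin is $(\mathsf w_2,\mathsf h_2)$. So once enough zeros are inserted, all vertices are realizable, and no nondecreasing concave bound is smaller than $\Pi_f$ at any point.

\subsection{Cocycles built from step functions}

\begin{definition}
A \emph{pattern} $(g,J)$ consists of a step function $g\colon\R\to\R^N$ and the adjacency matrix $J$ of a connected graph on $\{1,\dots,N\}$. An \emph{itinerary} on $[a,a']$ is a step function $i\colon[a,a']\to\{1,\dots,N\}$ with at most $N$ jumps, each along an edge. Its \emph{value} is
\begin{equation}\label{e.value}
\int_a^{a'}g_{i(t)}(t)\,dt-\beta\sum_{\text{jumps }t}\min\{t-a,a'-t\},
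\end{equation}
and the subtracted term is its \emph{cost}. The pattern is \emph{safe} if every compact interval carries an itinerary of nonnegative value.
\end{definition}

Fix points $t_1<\dots<t_K$, and consider step functions that are constant on the $K+1$ intervals they determine. We will use an alphabet whose symbols have \emph{colors} $0,\dots,K$, one for each interval. For a sequence $x$, let $g(x)$ be the value of $g$ on the interval given by the color of $x_0$. A \emph{run} of $x$ is a maximal interval of times with one color. The sequences whose runs all have length at least $l$ form a mixing subshift of finite type $X_l$.

\begin{prop}\label{p.realize}
There are a finite colored alphabet $\mathcal A$ and a $\theta$-H\"older function $\varepsilon\colon\mathcal A^\Z\to[0,1]$ with the following properties, for all large $l$.
\begin{enumerate}
\item For all large $n$, the set $X_l$ contains a sequence $y^{(n)}$ on whose orbit $\varepsilon$ vanishes. Its runs have colors $0,\dots,K$ in this order, and the changes occur at times $nt_j+O(\log n)$.
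\item Let $(g,J)$ be safe and $\delta>0$. If a H\"older $\mathrm{GL}(N,\R)$-cocycle is entrywise at least
\begin{equation}\label{e.A}
A(x):=e^{\diag g(x)}\big(I+\delta\varepsilon(x)J\big),
\end{equation}
then its top exponent is at least $-Cl^{-1/2}$ for every ergodic measure on $X_l$. The constant $C$ does not depend on $l$.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{s.appendix}. We always take $\delta$ small and then $l$ large, and write $o(1)$ for errors that become small in this way. Two consequences will be used without comment. First, $\kappa(A(x))$ is $g(x)+o(1)$, up to the order of the entries. Second, by (1), the average of $g$ over any compact interval belongs to $\cU(A)$, again up to order.

To check safety we use the following estimate, where $\psi_N:=\beta\lfloor N^2/4\rfloor/N$. This sequence is nondecreasing, and $\psi_N\le(N-1)\beta/2$.

\begin{lemma}\label{l.grid}
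Suppose that an itinerary on $[a,a']$ has $c\le N-1$ jumps, spaced one unit apart. If $0\le S'\le\min\{c+1,a'-a\}$, then its cost is at most
\[
\psi_NS'+\tfrac12(N-1)\beta\,(a'-a-S').
\]
\end{lemma}

\begin{proof}
Pair the first jump with the last, the second with the next to last, and so on. This bounds the cost by $\beta\big(\frac c2(a'-a)-\lfloor c^2/4\rfloor\big)$. Since $\lfloor c^2/4\rfloor+\lfloor(c+1)^2/4\rfloor=c(c+1)/2$ and $S'\le c+1$, this is at most $\psi_{c+1}S'+\frac12c\beta(a'-a-S')$.
\end{proof}

\subsection{The vertices of the polygon}

\begin{proof}[Proof of Theorem~\ref{t.optimal}(1)]
First let $N=2$, and take $g_1(t)=-g_2(t)=-\frac\Delta2\operatorname{sign}t$. The pattern $g-\frac12(\Delta-\beta)$ is safe: follow the larger coordinate, with at most one jump, which costs at most $\beta(a'-a)/2$. Let $\hat A$ be the cocycle \eqref{e.A}, normalized to have determinant one. Its top exponents lie in $[\frac12(\Delta-\beta),\frac12\Delta]$ up to $o(1)$, and $0\in\cU(\hat A)$. So the cocycles $\hat A^{\oplus k}\oplus I_{d-2k}$ realize $(\mathsf w_2,\mathsf h_2)$.

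Now let $B\ne B'$. Passing to the inverse transpose cocycle replaces $b$ by $(-b_d,\dots,-b_1)$, so we may assume that $B=\sum b_i^+$. Let the graph be the path $1,2,\dots,N$, and put
\[
g_i:=\Delta\mathbf 1_{[i-1,i)}-\tfrac\Delta N\mathbf 1_{[0,N)}.
\]
Define scalar step functions $\chi,\chi'$ by
\[
(\chi,\chi'):=\begin{cases}\big(e_N,\ (\Delta-\beta)/N\big)&\text{on }[0,N),\\ \big(-(N-1)\beta/2,\ -\beta/2\big)&\text{elsewhere.}\end{cases}
\]
We claim that $(g-\chi,J)$ and $(-g-\chi',J)$ are safe. Given $[a,a']$, let $S'$ be the length of $[a,a']\cap[0,N]$.

The largest coordinate of $g-\chi$ equals $\psi_N$ on $[0,N)$, and all coordinates equal $(N-1)\beta/2$ elsewhere. Follow the largest one, jumping at those of the times $1,\dots,N-1$ that lie in $(a,a')$. By Lemma~\ref{l.grid} the value is nonnegative.

The $i$th coordinate of $-g-\chi'$ equals $\beta/N$ on $[0,N)\setminus[i-1,i)$, and $\beta/2$ outside $[0,N)$. If $a\ge1$, stay on coordinate $1$. If $a'\le N-1$, stay on coordinate $N$. Otherwise we can jump from $2$ to $1$ at time $1$, or from $N$ to $N-1$ at time $N-1$. The average of the two costs is at most
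\[
\beta+\tfrac\beta2(a'-a-N)\le\tfrac\beta NS'+\tfrac\beta2(a'-a-S').
\]
This proves the claim.

Let $A$ be given by \eqref{e.A}. Conjugating $(A^*)^{-1}$ by $\diag((-1)^i)$ gives $e^{-\diag g}(I-\delta\varepsilon J)^{-1}$, which is entrywise at least $e^{-\diag g}(I+\delta\varepsilon J)$. So Proposition~\ref{p.realize}(2) applies to both patterns. Let $\hat A:=(\det A)^{-1/N}A$. For each ergodic measure, the extremal exponents $\lambda_1\ge0\ge\lambda_N$ of $\hat A$ satisfy, up to $o(1)$,
\[
0\le\lambda_1-\textstyle\int\chi\le(N-1)\beta/2,\qquad 0\le-\lambda_N-\int\chi'\le\beta/2 .
\]
Put
\[
\Phi:=e^{\phi}\big(\hat A^{\oplus k}\oplus I_{d-kN}\big),\qquad \phi:=-\frac{B\chi+B'\chi'}{B-B'} .
\]
The value of $f$ on a Lyapunov vector of $\Phi$ is $B(\lambda_1-\int\chi)+B'(-\lambda_N-\int\chi')$, which lies in $[0,\mathsf w_N]$ up to $o(1)$. The average of $g$ over $[0,N]$ is zero, so $f$ takes the value $-\mathsf h_N$ on $\cU(\Phi)$.
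\end{proof}

\subsection{The top exponent and the aura}

\begin{proof}[Proof of Theorem~\ref{t.optimal}(2)]
We may assume that $\Psi_d(w)>0$. The function $F(s):=\Delta s-H(s)$ is nonnegative and convex, and $F(0)=0$. Hence $F(s)/(1+s)$ is nondecreasing, and the admissible values in \eqref{e.Psi} form an interval starting at $0$.

Let $s$ be the smallest maximizer. Then $H$ has positive slope on $(0,s)$, so $s\le q+1$ and $v_j=\Delta-\lceil j/2\rceil\beta$ for $j\le\lceil s\rceil$. Every integer $c\le\min\{q,\lceil s\rceil\}$ is admissible, since $F(c)/(1+c)=\psi_{c+1}\le w$. The ratio $H(s)/(1+s)$ is monotone between consecutive integers. So either $s$ is an integer not exceeding $q$, or $s=q+\rho$ with $0<\rho\le1$. The second case requires $r>0$ and $d\ge q+2$.

Put $S:=1+s$ and $\psi:=F(s)/S\le w$. We use the complete graph on $d$ vertices. To each vertex $i$ we will attach a unit interval $U_i\subseteq[0,S]$, with repetitions allowed, and set
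\[
g_i:=\psi\ \text{ on }U_i,\qquad g_i:=\psi-\Delta\ \text{ on }[0,S]\setminus U_i,\qquad g_i:=w\ \text{ outside }[0,S].
\]
Each $g_i$ is at most $w$, and its average over $[0,S]$ is $\psi-\Delta s/S=-\Psi_d(w)$. So it suffices to make the pattern safe. Given $[a,a']$, let $S'$ be the length of $[a,a']\cap[0,S]$. An itinerary that always follows a largest coordinate collects the integral
\begin{equation}\label{e.budget}
\psi S'+w(a'-a-S')\ \ge\ F(s)+w(a'-a-S).
\end{equation}

If $s\le q$ is an integer, use the $S\le d$ intervals $[j,j+1]$, $0\le j\le s$. Then $\psi=\psi_S$, and safety follows from Lemma~\ref{l.grid}.

Let $s=q+\rho$ and $d\ge2q+2$. Use the intervals $[j,j+1]$ and $[j+\rho,j+\rho+1]$ for $0\le j\le q$. This family is symmetric under $t\mapsto S-t$. One can follow a largest coordinate by jumping only at the times $1,\dots,q+1$, or only at the times $\rho,\dots,q+\rho$. If $(a,a')$ misses a point of either list, then Lemma~\ref{l.grid} applies with $N=q+1$, because $\psi\ge\psi_{q+1}$.

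Otherwise, consider two itineraries together with their mirror images. We bound the cost of each jump by using a specified one of the two distances in \eqref{e.value}, and the opposite one in the mirror image.
\begin{itemize}
\item Jump at $\rho,\dots,q+\rho$. Charge the first $\lceil(q+1)/2\rceil$ jumps to $a$ and the others to $a'$. The mean cost of this itinerary and its mirror image is at most
\[
C_1:=\beta\big\lfloor\tfrac{(q+1)^2}4\big\rfloor+\beta\big\lceil\tfrac{q+1}2\big\rceil\rho+\tfrac{q+1}2\beta\,(a'-a-S).
\]
\item Jump at $1,\dots,\lfloor q/2\rfloor$, charged to $a$, and at $S-\lceil q/2\rceil,\dots,S-1$, charged to $a'$. The remaining central interval has length $1+\rho$, and on it we lose at most $\Delta\rho$ from \eqref{e.budget}. The mean of cost plus loss is at most
\[
C_0:=\beta\big\lfloor\tfrac{(q+1)^2}4\big\rfloor+\Delta\rho+\tfrac q2\beta\,(a'-a-S).
\]
\end{itemize}
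We have $rC_1+(1-r)C_0=F(s)+w(a'-a-S)$. By \eqref{e.budget}, one of the four itineraries has nonnegative value.

The only remaining case is $d=3$, $q=1$, $s=1+\rho$. Use the intervals $[0,1]$, $[1,2]$ and $[S-1,S]$. If $(a,a')$ misses $1$ or $2$, apply Lemma~\ref{l.grid}. Otherwise, jumping at $1$ and $2$ costs at most $C_1$, and the second itinerary above and its mirror image are still available. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.optimal}(3)]
The parameter $\gamma_1$ is continuous in $(W,\Delta)$, and constant in $W$ for $W\ge\beta/2$. After decreasing $W$ and $\Delta$, it is enough to treat $W<\beta/2$ and to satisfy the hypotheses up to $o(1)$.

Take the preceding example in dimension two with $w=W$, so that $q=0$. The constraint in \eqref{e.Psi} reads $s/(1+s)\le\gamma_1W/\Delta$. The right side is less than $1/2$, so the maximizer attains equality. Thus $\psi=W$ and $\Psi_2(W)=(\gamma_1-1)W$.

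All the $g_i$ take values in $[W-\Delta,W]$. Add a constant block $e^{W'}I_{d-2}$, where $W'=W+o(1)$ exceeds every $\log\norm{A(x)}$. Then $w_{\omega_k}=0$ for $k<d-1$. For $f=\omega_{d-1}$ we have $w_f\le W+o(1)$ and $h_f\ge(\gamma_1-1)W-o(1)>(\gamma-1)w_f$.
\end{proof}

\section{Remaining cases}\label{s.questions}

For the top exponent, the bound is now exact at every width if the dimension is unrestricted or at most three. For a general functional, we have found the optimal concave bound in high dimension. Proposition~\ref{p.arcs} shows that the exact bound can lie strictly below it between vertices.

\begin{question}
What is the exact bound for a general $f$ between the vertices of $\Pi_f$, and in dimensions too small for Theorem~\ref{t.optimal}(1)?
\end{question}

\begin{question}
Can Theorem~\ref{t.norm} be improved when $r>0$, $q\ge2$ and $q+2\le d\le2q+1$?
\end{question}

\appendix

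\section{Proof of Proposition~\ref{p.realize}}\label{s.appendix}

We label the sequences $y^{(n)}$ so that short words reveal their own position. This prevents an orbit from passing from one of them to another without moving away from all of them.

\subsection{The exceptional sequences}
Let $\mathcal A:=\{0,\dots,K\}\times\{\#,0,1\}$, the first coordinate being the color. A \emph{tile} is a word of one color whose second coordinates are $\#$ followed by binary digits. An occurrence of a tile is required to be followed by another $\#$. By writing indices in binary, choose pairwise distinct tiles as follows:
\begin{itemize}
\item $U_{j,i}$ for $1\le j\le K$ and $i\in\Z$, of length comparable to $\log(2+|i|)$, with color $j-1$ if $i<0$ and color $j$ if $i\ge0$;
\item $V_{n,j,i}$ for $n\ge2$, $0\le j\le K$ and $i\in\Z$, of length comparable to $\log(n+|i|)$, with color $j$.
\end{itemize}
For $n$ larger than a fixed $n_0$, put $\nu:=\lceil n^{1/3}\rceil$, $\mathbf U_j:=U_{j,-\nu}\cdots U_{j,\nu}$ and $\mathbf V_j:=V_{n,j,1}\cdots V_{n,j,i_j}$. Define
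\[
y^{(n)}:=\cdots V_{n,0,-2}V_{n,0,-1}\,\mathbf U_1\mathbf V_1\mathbf U_2\cdots\mathbf V_{K-1}\mathbf U_K\,V_{n,K,1}V_{n,K,2}\cdots .
\]
The integers $i_j\ge1$ and the origin are chosen so that the colors change at times $nt_j+O(\log n)$. Call the shifts of these sequences \emph{exceptional}. They have the following properties.
\begin{enumerate}
\item[(a)] Adjacent tiles have comparable lengths. A tile at distance $z$ from the nearest color change has length $O(\log(2+z))$.
\item[(b)] An occurrence of a $V$-tile at a given position determines the exceptional sequence.
\item[(c)] A tile $U_{j,i}$ with $i\ge0$ is always preceded by $U_{j,-1}\cdots U_{j,i-1}$. Every other tile always has the same successor. The time-reversed statement holds with the tiles $U_{j,i}$, $i<0$.
\end{enumerate}

Let $\rad(x)$ be the supremum of the integers $z\ge0$ such that $x$ agrees on $[-z,z)$ with some exceptional sequence, and put $\varepsilon:=e^{-\beta\rad}$. The function $\min\{\rad(x),z\}$ depends only on $x|_{[-z,z)}$, so $\varepsilon$ is $\theta$-H\"older. This proves part (1). Note also that $t\mapsto\rad(T^tx)$ is $1$-Lipschitz.

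\subsection{Cutting a periodic orbit}
Let $x$ be a periodic sequence with more than one color, and let $C_0$ be a large constant that depends only on the exceptional sequences. A time $t$ is \emph{cheap} for the run $R=[s,s')$ of $x$ if $s\le t\le s'$ and $\rad(T^tx)\le C_0|R|^{1/2}$. For each run that has cheap times, \emph{mark} the first and the last of them.

\begin{lemma}\label{l.cut}
Marks exist. If $a<a'$ are consecutive marks, then $x|_{[a,a')}$ has one color, or has a single color change from some $j-1$ to $j$, or is a word of an exceptional sequence that contains a whole run of that sequence.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $R=[s,s')$ be a run, let $s<u\le s'+1$, and suppose that no time in $[s,u)$ is cheap for $R$. We claim that $x$ agrees on $[s-1,u)$ with an exceptional sequence.

Since $s$ is not cheap, $x$ agrees with an exceptional sequence from time $s-1$ through the first tile $U_{j,0}$ of $R$ and the next symbol. Suppose inductively that $x$ agrees on $[s-1,t]$ with an exceptional $y$, where $s<t<u$ and a tile of $y$ starts at $t$. By (a), the preceding tile $Z$ has length $O(\log(2+|R|))$. Since $t$ is not cheap, $x$ agrees with an exceptional $y'$ on the window of radius $C_0|R|^{1/2}$ about $t$. By (a), this window contains $Z$, its successor $Z'$ in $y'$, and the next symbol. By (c), either $Z'$ also succeeds $Z$ in $y$, or $y'$ agrees with $y$ on $[s-1,t]$. In both cases the induction advances by one tile, and the claim follows. The same argument works backwards from $s'$.

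\emph{Step 2.} Suppose that $R$ has no cheap time. By Step 1, it is a whole run of a shift $y$ of some $y^{(n)}$, so $|R|$ is comparable to $n$. Consider the window of radius $C_0|R|^{1/2}$ about an endpoint of $R$. The blocks $\mathbf U_j$ have length $O(n^{1/3}\log n)$, so in $y$ this window contains a $V$-tile on each side of the endpoint. The endpoint is not cheap, and one of these tiles lies in $R$. So (b) shows that $x$ agrees with $y$ on the whole window.

Now apply Step 1 to the neighboring run, starting from this endpoint. The interval of agreement either lies in the window or contains the other $V$-tile. In both cases, the exceptional sequence can be taken to be $y$.

Consequently, a string of consecutive runs without cheap times agrees with a single exceptional sequence, and the agreement extends to the nearest mark on each side. An exceptional sequence has finitely many runs, so marks exist. If $(a,a')$ contains at least two color changes, we obtain the third alternative. If it contains exactly one, that time is not cheap, and we obtain the second.
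\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.realize}(2)]
By (F5), it suffices to consider a point $x\in X_l$ of period $p$. The spectral radius of a nonnegative matrix is at least each of its diagonal entries. So for every $p$-periodic sequence of vertices $(i_t)$ that jumps only along edges, the top exponent $\lambda$ of $x$ satisfies
\begin{equation}\label{e.path}
p\lambda\ge\sum_{t=0}^{p-1}g_{i_{t+1}}(T^tx)-\sum_{0\le t<p,\ i_{t+1}\ne i_t}\big(\beta\rad(T^tx)+|\log\delta|\big).
\end{equation}
If $x$ has one color, safety on an interval of that color gives $g_i(x)\ge0$ for some $i$, and so $\lambda\ge0$.

Otherwise, let $a<a'$ be consecutive marks. By Lemma~\ref{l.cut}, there is an increasing affine map $\alpha$ with $g(T^tx)=g(\alpha(t))$ for $t\in[a,a')$, apart from few exceptions. In the first two alternatives there are $O(1)$ exceptions, provided that the slope of $\alpha$ is small. In the third we take slope $1/n$, and there are $O(\log n)=O(|R|^{1/2})$ exceptions, where $R$ is a run contained in $[a,a')$.

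Take an itinerary of nonnegative value on $\alpha([a,a'])$ and pull it back by $\alpha$. Both terms of \eqref{e.value} scale by the same factor. Concatenate these itineraries periodically, inserting at most $N$ jumps at each mark to connect them. Each run receives a bounded number of jumps. For large $l$, we can therefore move each jump by a bounded amount so that they occur at distinct integer times, in the same order. This defines $(i_t)$.

For a jump at time $t$ that comes from $[a,a']$, the Lipschitz property gives
\[
\rad(T^tx)\le\min\{t-a,a'-t\}+\rad(T^ax)+\rad(T^{a'}x)+O(1).
\]
Each run $R$ produces at most two marks, and at these $\rad\le C_0|R|^{1/2}$. Comparing \eqref{e.path} with \eqref{e.value} and summing over the runs in one period, we conclude that
\[
p\lambda\ge-C\sum_R|R|^{1/2}\ge-Cl^{-1/2}\sum_R|R|=-Cl^{-1/2}p .\qedhere
\]
\end{proof}

\end{document}
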